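\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\def\e{{\mathrm{e}}}
\newcommand{\p}{{\mathbf{p}}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\I}{{\mathbb{I}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Dch}{{D^{\rm ch}}}

\title{Elko fields, locality and the necessity of Lorentz covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gillard and Martin proved that an Elko field with two spin states cannot be Poincar\'e covariant. We show that giving up Lorentz symmetry does not remove the obstruction. For a free or interacting field and any choice of dual, locality forces the spin sum to be Lorentz covariant, provided that its rest-frame value grows more slowly than the energy. This growth condition is sharp, and under it a local Elko field needs at least four states for each momentum. The free fields of this kind that are local relative to their adjoints are all multiples of $\psi_1+\gamma_5\psi_2$, where $\psi_1$ and $\psi_2$ are Dirac fields. We also prove, without assuming Lorentz symmetry, that a local Fermi field has short-distance dimension at least $\frac32$, and that a local theory of spinor and tensor fields with the symmetry of Very Special Relativity is Poincar\'e covariant.
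\end{abstract}

\section{Introduction}
\label{sec:intro}

Most of the matter in the universe has so far been detected only through its gravitational effects. A theory of this dark matter should say which field describes it, and why that field couples so feebly to the Standard Model. Ahluwalia and Grumiller \cite{AG} offered an answer to both questions. Their Elko field is a spin-half field built from eigenspinors of charge conjugation. When paired with a suitable dual field it is assigned mass dimension one, and this limits its interactions.

The difficulty has been to reconcile this field with relativity. Ahluwalia, Lee and Schritt \cite{ALS} found a preferred axis in the spin sums, and obtained locality only along that axis. Gillard and Martin \cite{GM} then proved that no field with Elko rest spinors is a quantum field in the sense of Weinberg \cite[Ch.~5]{Wei}, if the one-particle states carry an irreducible representation of the connected Poincar\'e group. Aguirre et al.\ \cite{ACCS} found the same obstruction for some later variants. These arguments concern free fields, and they start from rotational covariance.

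Three ways around the obstruction have been pursued. The first is to replace the Lorentz group by the subgroup SIM(2) of Very Special Relativity \cite{CG,AH,Lee}. The second is to keep the field and to seek locality by changing its dual \cite{Ahl}. The third is to double the number of states, as happens in the non-standard Wigner classes. (The first and third were raised as directions for further work in \cite{GM}.) Ahluwalia, Hoff da Silva and Lee \cite{AHL} took the third route and obtained a covariant Elko field with four states for each momentum; see also \cite{AGHLP}. Lee, Leng and Zhou \cite{LLZ} wrote this field as a sum of two fields obeying Dirac equations with opposite signs of the mass. They showed that causality and canonical quantisation single it out within a family of free, Poincar\'e covariant, doubly degenerate fields.

In this paper we treat all three routes together. We keep translation invariance and positivity of the energy. We assume no Lorentz symmetry, and we allow interactions, any finite degeneracy, either statistics and an arbitrary dual. Our main result, Result~\ref{res:main}, is that locality forces the spin sum to be Lorentz covariant under a mild growth condition. The obstruction of \cite{GM} therefore returns, and at least four states are needed. For the spinors of \cite{ALS} no growth condition is required: no dual that creates the particles can make the field local (Result~\ref{res:als}).

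We then ask what survives. For free fields local relative to their adjoints, the field of \cite{AHL} is the only possibility (Result~\ref{res:class}). Its decomposition into two Dirac fields is that of \cite{LLZ}. What is new is that the covariance and the two-fold degeneracy assumed there are now conclusions. Next we show that no local Fermi field, covariant or not, has short-distance dimension one (Result~\ref{res:dim}). Finally we prove that a local theory of spinor and tensor fields with SIM(2) or HOM(2) symmetry is Poincar\'e covariant, and we find all connected subgroups of the Lorentz group with this property (Result~\ref{res:vsr}). Cohen and Glashow \cite{CG} argued for this enlargement of symmetry by considering perturbations of a Lorentz invariant Lagrangian. Nakayama \cite{Nak} pointed out, in the conformal setting, that there was no strict argument going beyond that analysis.

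Our main tool comes from axiomatic field theory. Locality and positivity of the energy make vacuum expectation values ``finitely covariant'', even in the absence of Lorentz symmetry. This is due to Streater \cite{Str} and to Bros, Epstein and Glaser \cite{BEG}. We include a short proof of the version we need, but we claim no novelty for it. Our contribution lies in the passage from finite covariance to true covariance, and in its consequences. The results concern tempered fields in flat space-time. We say nothing about classical Elko spinors in curved space-times, or about the discrete symmetries.

Section~\ref{sec:reps} fixes notation for the Lorentz group and Section~\ref{sec:elko} describes the Elko fields. In Section~\ref{sec:local} we define local fields and derive finite covariance. The main result is proved in Section~\ref{sec:main}. Section~\ref{sec:wigner} deals with degeneracy and mass dimension. Section~\ref{sec:vsr} deals with Very Special Relativity, and ends with an example showing that the growth condition is sharp.

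\section{Representations of the Lorentz group and its subgroups}
\label{sec:reps}

As in \cite{Wei}, we write $p\cdot x=-p^0x^0+\p\cdot\mathbf{x}$. The open forward light cone is denoted by $V_+$. We fix a mass $m>0$ and identify $\p\in\R^3$ with the point $p=(E,\p)$ of the mass shell, where $E=\sqrt{\p^2+m^2}$.

We work with the double cover $G={\rm SL}(2,\C)$ of the connected Lorentz group. It acts on 4-vectors by $\underline{gx}=g\,\underline{x}\,g^\dagger$, where $\underline{x}=x^0\I+\bs\cdot\mathbf{x}$. The three families of boosts
\begin{equation}
 \beta_j(t)=\exp(t\sigma_j/2),\qquad j=1,2,3,
\end{equation}
generate $G$. In a finite-dimensional representation of $G$, each family is diagonalisable with eigenvalues of the form $\e^{kt}$, where $2k$ is an integer.

The chiral representation is $\Dch(g)=g\oplus(g^\dagger)^{-1}$. The standard boost $L(p)$ from rest to momentum $p$ is represented by
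\begin{equation}
 \kappa(\p)=\kappa^+\oplus\kappa^-,\qquad
 \kappa^\pm=\frac{E+m\pm\bs\cdot\p}{\sqrt{2m(E+m)}}.
\end{equation}
We have $\kappa^+\kappa^-=\I$ and $(\kappa^\pm)^2=(E\pm\bs\cdot\p)/m$. If $p=gq$ then the Wigner rotation $R=L(p)^{-1}gL(q)$ lies in ${\rm SU}(2)$. Thus
\begin{equation}
\label{eqn:wigner}
 \Dch(g)\kappa(\mathbf{q})=\kappa(\p)\Dch(R),\qquad \Dch(R)\mbox{ unitary}.
\end{equation}

We regard $\C^4$ as $\C^2\otimes\C^2$, where $w\otimes\chi$ has upper half $w_1\chi$ and lower half $w_2\chi$. Rotations act on the second factor only. By Schur's lemma, the matrices commuting with all rotations are those of the form $\mu\otimes\I$. We shall use the matrices
\begin{equation}
 \gamma^0=\begin{pmatrix}0&\I\\ \I&0\end{pmatrix},\qquad
 \gamma_5=\begin{pmatrix}\I&0\\ 0&-\I\end{pmatrix},\qquad
 \Theta=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}.
\end{equation}
Note that $\kappa^\dagger\gamma^0=\gamma^0\kappa^{-1}$, and that
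\begin{equation}
 \Gamma(p)=\kappa\gamma^0\kappa^{-1}
 =\frac1m\begin{pmatrix}0&E+\bs\cdot\p\\ E-\bs\cdot\p&0\end{pmatrix}
\end{equation}
is a linear function of the 4-vector $p$.

By SIM(2) we mean the subgroup of upper triangular matrices in $G$, and by HOM(2) the subgroup of those with positive diagonal entries. A subgroup $G_0$ is transitive on the mass shell if and only if $G={\rm SU}(2)\,G_0$. By the Gram--Schmidt process, HOM(2) and SIM(2) have this property.

\section{Review of Elko fields}
\label{sec:elko}

The free fields that concern us have the form
\begin{equation}
\label{eqn:free}
 \Psi(x)=\int\frac{d^3\p}{(2\pi)^{3/2}}\sqrt{\frac mE}\;\kappa(\p)\sum_{\alpha=1}^r
 \left[\e^{ip\cdot x}\xi_\alpha(\p)a(\p,\alpha)+\e^{-ip\cdot x}\zeta_\alpha(\p)b^\dagger(\p,\alpha)\right].
\end{equation}
Here $a$ and $b$ are independent annihilation operators on a Fock space, both fermionic or both bosonic. We call $\xi_\alpha(\p)$ and $\zeta_\alpha(\p)$ the {\em rest spinors}. In the Elko literature they often depend on the direction of $\p$. We allow them to be any measurable, polynomially bounded functions of $\p$, so the factor $\kappa(\p)$ implies no assumption about symmetry.

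The Dirac field $\psi(x)$ has $r=2$ and the constant rest spinors
\begin{equation}
\label{eqn:dirac}
 u_\sigma=\frac1{\sqrt2}\begin{pmatrix}e_\sigma\\ e_\sigma\end{pmatrix},\qquad
 v_\sigma=\frac1{\sqrt2}\begin{pmatrix}\Theta e_\sigma\\ -\Theta e_\sigma\end{pmatrix},
\end{equation}
where $e_1,e_2$ is the standard basis of $\C^2$ \cite[Sec.~5.5]{Wei}. It obeys the Dirac equation $\Gamma(-i\partial)\psi=\psi$.

An {\em Elko spinor} is a vector of the form\footnote{Any non-zero constant $\eta$ is allowed in \cite{GM}. That case reduces to ours on rescaling the upper two components of the field, an operation which commutes with $\Dch$.}
\begin{equation}
\label{eqn:elko}
 \begin{pmatrix}\eta\Theta\phi^*\\ \phi\end{pmatrix},\qquad \phi\in\C^2,\quad |\eta|=1.
\end{equation}
Equivalently, its two halves are orthogonal and of equal length. We call $\Psi$ an {\em Elko field} if each $\xi_\alpha(\p)$ is an Elko spinor for almost all $\p$. The phase $\eta$ may depend on $\alpha$ and $\p$, and we need no condition on the $\zeta_\alpha$.

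Charge conjugation is the antilinear map
\begin{equation}
 C\begin{pmatrix}\chi\\ \phi\end{pmatrix}=\begin{pmatrix}i\Theta\phi^*\\ -i\Theta\chi^*\end{pmatrix}.
\end{equation}
It multiplies the spinor (\ref{eqn:elko}) by $i\eta^*$, so it preserves any subspace $S$ spanned by Elko spinors. On the other hand, $C(w\otimes\chi)=w'\otimes\Theta\chi^*$ with $w'=(iw_2^*,-iw_1^*)$, and $\det(w,w')=-i|w|^2$. So for such a subspace $S$,
\begin{equation}
\label{eqn:span}
 w\otimes\C^2\subseteq S\mbox{ for some }w\neq0\quad\Longrightarrow\quad S=\C^4.
\end{equation}
This is a basis-free extension of the calculation in \cite[Sec.~5]{GM}.

The field of \cite{ALS} has $r=2$ and $\eta=i$. Up to normalisation, $\phi$ takes the values
\begin{equation}
 \phi_+=\begin{pmatrix}\cos(\theta/2)\e^{-i\varphi/2}\\ \sin(\theta/2)\e^{i\varphi/2}\end{pmatrix},\qquad
 \phi_-=\begin{pmatrix}-\sin(\theta/2)\e^{-i\varphi/2}\\ \cos(\theta/2)\e^{i\varphi/2}\end{pmatrix},
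\end{equation}
where $\theta$ and $\varphi$ are the polar angles of $\p$. For $\p$ off the third axis, put $\mathbf{t}(\p)=(-\sin\varphi,\cos\varphi,0)$. Then $i\Theta\phi_\pm^*=\pm i\phi_\mp=(\bs\cdot\mathbf{t})\phi_\pm$, so the two rest spinors $\xi_\alpha(\p)$ are a basis of
\begin{equation}
\label{eqn:als}
 S_0(\p)=\left\{\begin{pmatrix}(\bs\cdot\mathbf{t}(\p))\,\phi\\ \phi\end{pmatrix}:\phi\in\C^2\right\}.
\end{equation}
The field of \cite{AHL} has $r=4$. Its $\xi_\alpha$ are constant, mutually orthogonal Elko spinors of equal length, and so are its $\zeta_\alpha$.

In both cases the propagator is formed from $\Psi$ and a dual field $\widetilde\Psi$, which differs from the Dirac adjoint $\overline\Psi=\Psi^\dagger\gamma^0$. We shall not need the formulas for these duals, since our arguments apply to any dual.

\section{Local fields without Lorentz covariance}
\label{sec:local}

Let $H$ be a Hilbert space with a unitary representation $U(a)=\e^{-iP\cdot a}$ of the translations. We assume that the spectrum of $P$ lies in the closure of $V_+$, and that there is an invariant unit vector $\Omega$. By a {\em field} we mean a finite family of operator-valued tempered distributions $\Psi_i(x)$ such that
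\begin{equation}
 U(a)\Psi_i(x)U(a)^{-1}=\Psi_i(x+a).
\end{equation}
As usual, all the smeared fields and their adjoints are defined on a common invariant dense domain containing $\Omega$ \cite[Sec.~3-1]{SW}. Two fields are {\em relatively local} if each component of the first either commutes at all spacelike separations, or anticommutes at all spacelike separations, with each component of the second. A field is {\em local} if it is local relative to itself and to its adjoint.

Let $D$ be a finite-dimensional representation of $G$. A field is {\em covariant under a subgroup $G_0$} if there is a unitary representation $U(g)$ of $G_0$, fixing $\Omega$ and preserving the domain, such that
\begin{equation}
\label{eqn:cov}
 U(g)\Psi_i(x)U(g)^{-1}=\sum_jD_{ij}(g^{-1})\Psi_j(gx).
\end{equation}
For $G_0=G$ this is the condition that defines a Weinberg quantum field in \cite{GM}. We do not assume it.

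We now ask how much of eq.~(\ref{eqn:cov}) follows from locality. Let $W(y)$ be a tempered distribution in $y=(y_1,\ldots,y_n)\in(\R^4)^n$, with values in the space of a finite-dimensional representation $D$. The group $G$ acts by
\begin{equation}
 (g\cdot W)(y)=D(g)W(g^{-1}y).
\end{equation}
Let $K_j$ be the generator of $\beta_j(t)$ in this action; it is a first-order differential operator. We say that $W$ has {\em positive frequency} if it is a superposition of waves $\e^{i\sum p_l\cdot y_l}$ with every $p_l$ in the closure of $V_+$. {\em Negative frequency} is defined in the same way using $-V_+$. We call $W$ {\em causal} if it has positive frequency and agrees with some negative frequency distribution $W'$ on the open set where all the sums $y_l+y_{l+1}+\cdots+y_{l'}$, $l\leq l'$, are spacelike.

We need three standard facts.
\begin{itemize}
\item[(i)] A positive frequency distribution is the boundary value of a function $F$ holomorphic in the tube $T=\{y-iy':y'\in V_+^n\}$. There are a constant $c$ and an integer $d\geq0$ such that
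\begin{equation}
\label{eqn:tube}
 |F(y-iy')|\leq c\,(1+|y-iy'|)^d\,(1+\delta(y')^{-d}),
\end{equation}
where $\delta(y')$ is the distance from $y'$ to the boundary of $V_+^n$ \cite[\S12]{Vla}. The same holds for negative frequency, with $-T$ in place of $T$.
\item[(ii)] If a positive and a negative frequency distribution agree on an open set, then the two holomorphic functions continue each other through a complex neighbourhood of that set. This is the edge-of-the-wedge theorem \cite[Thm.~2-16]{SW}.
\item[(iii)] A distribution of positive frequency, or of negative frequency, that vanishes on a non-empty open set is zero \cite[Thm.~2-17]{SW}.
\end{itemize}

Suppose $W$ is causal. Let $\mathcal R$ be the wedge $x^3>|x^0|$, which is a convex cone of spacelike vectors. Then $W=W'$ on $\mathcal R^n$ and on $(-\mathcal R)^n$. By (ii) there is a single function $F$, holomorphic on $T$, on $-T$ and near these two real sets, which equals $W$ on $\mathcal R^n$. Choose $d$ so that eq.~(\ref{eqn:tube}) holds in both tubes.

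For a non-zero complex number $z=\rho\e^{i\vartheta}$, let $\Lambda(z)$ multiply $x^0\pm x^3$ by $z^{\pm1}$ and fix $x^1$ and $x^2$. Thus $\Lambda(\e^t)$ is the action of $\beta_3(t)$. If $x\in\mathcal R$ then the imaginary part of $\Lambda(z)x$ is $(\sin\vartheta)\,x'$, where $x'^1=x'^2=0$ and
\begin{equation}
 x'^0\pm x'^3=\rho^{\pm1}|x^0\pm x^3|>0.
\end{equation}
So $x'$ lies in $V_+$, at a distance of at least ${\rm const}/(\rho+\rho^{-1})$ from its boundary.

Fix $y\in\mathcal R^n$. The point $\Lambda(z)y$ lies in $\pm T$ if $z$ is not real, and in $(\pm\mathcal R)^n$ if $z$ is real. Hence $F(\Lambda(z)y)$ is holomorphic for all $z\neq0$, and has a Laurent expansion $\sum_kc_kz^k$. By eq.~(\ref{eqn:tube}),
\begin{equation}
 |F(\Lambda(z)y)|\leq{\rm const}\cdot(\rho+\rho^{-1})^{2d}\,|\sin\vartheta|^{-d}.
\end{equation}
To remove the last factor, multiply by $(1-z^2/\rho^2)^d$, which has modulus $|2\sin\vartheta|^d$ on the circle $|z|=\rho$. Cauchy's estimate on this circle for the coefficient of $z^k$ in the product gives
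\begin{equation}
 \left|\sum_{l=0}^d(-1)^l\binom dl c_{k-2l}\,\rho^{-2l}\right|
 \leq{\rm const}\cdot(\rho+\rho^{-1})^{2d}\rho^{-k}
\end{equation}
for all $\rho>0$. The sum is a polynomial in $\rho^{-2}$ of degree at most $d$, with constant term $c_k$. If $k>4d$ then it is $o(\rho^{-2d})$ as $\rho\to\infty$. If $k<-2d$ then it tends to zero as $\rho\to0$. In either case it vanishes identically. So $c_k=0$ for $|k|>4d$, and this bound does not depend on $y$.

It follows that for $y\in\mathcal R^n$, the function
$(\beta_3(t)\cdot W)(y)=D(\beta_3(t))F(\Lambda(\e^{-t})y)$
is a linear combination of exponentials $\e^{kt}$, with $k$ in a finite set $J$ of real numbers independent of $y$. Put $Q(s)=\prod_{k\in J}(s-k)$. Then $Q(K_3)W$ vanishes on $\mathcal R^n$. It has positive frequency, so it vanishes everywhere by (iii). The same argument applies to the other two axes. Enlarging $J$ if necessary, we conclude that every causal distribution satisfies equations
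\begin{equation}
\label{eqn:finite}
 Q(K_j)W=0,\qquad j=1,2,3.
\end{equation}
If the eigenvalues of the $D(\beta_j(t))$ are integer powers of $\e^t$, then $J$ can be taken to consist of integers. Equation~(\ref{eqn:finite}) is the form of finite covariance \cite{Str,BEG} that we shall use.

\section{Locality and the Elko field}
\label{sec:main}

We now ask whether an Elko field can be local relative to some dual. Let $\Psi$ be a field with four components, written as a column, and let $\widetilde\Psi$ be another, written as a row. We assume that they are relatively local. They need not be free, and no other relation between them is assumed.

Let $\Pi$ be the spectral projection of $P$ onto the shell of mass $m$.\footnote{It is natural to use the relativistic mass shell even without Lorentz symmetry, because locality and positivity of the energy force dispersion laws to be Lorentz invariant; see \cite{BE}.} We suppose that the vectors $\Pi\,\Psi_i(f)^\dagger\Omega$, for test functions $f$, lie in a subspace with a basis of momentum eigenstates $|p,\alpha\rangle$, $1\leq\alpha\leq r$, normalised to $\delta^3(\p-\p')\delta_{\alpha\alpha'}$. Translation invariance fixes the dependence of the one-particle matrix elements on $x$, and we write them as
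\begin{align}
\label{eqn:onep}
 \langle\Omega|\Psi(x)|p,\alpha\rangle&=(2\pi)^{-3/2}\sqrt{m/E}\;\e^{ip\cdot x}\,\kappa(\p)\xi_\alpha(\p),\\
\label{eqn:onepdual}
 \langle p,\alpha|\widetilde\Psi(x)|\Omega\rangle&=(2\pi)^{-3/2}\sqrt{m/E}\;\e^{-ip\cdot x}\,\widetilde\xi_\alpha(\p)\kappa(\p)^{-1},
\end{align}
with $\xi_\alpha$ and $\widetilde\xi_\alpha$ locally square-integrable. For the field (\ref{eqn:free}) the $\xi_\alpha$ are the rest spinors, and we use eq.~(\ref{eqn:onep}) to extend the term {\em Elko field} to the present setting. Define the rest-frame spin sum $M$ and the spin sum $N$ by
\begin{equation}
 M(\p)=\sum_\alpha\xi_\alpha(\p)\widetilde\xi_\alpha(\p),\qquad N(\p)=\kappa(\p)M(\p)\kappa(\p)^{-1}.
\end{equation}
If $M=0$ then the particles make no contribution to the propagator.

Consider the matrix $W_{ij}(x-y)=\langle\Omega|\Psi_i(x)\widetilde\Psi_j(y)|\Omega\rangle$. It has positive frequency. The expectation value of the product in the opposite order has negative frequency, and agrees with $W_{ij}$ up to sign at spacelike separation. So $W$ is causal. We let $G$ act on $4\times4$ matrices by conjugation with $\Dch(g)$. The boosts then have eigenvalues $1$ and $\e^{\pm t}$, so eq.~(\ref{eqn:finite}) holds with a polynomial $Q$ whose roots are distinct integers.

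First we isolate the one-particle part of $W$. By the Bochner--Schwartz theorem and polarisation, the Fourier transform of $W$ is a tempered complex measure. Its restriction to the mass shell is obtained by inserting $\Pi$ between the two fields, which gives
\begin{equation}
\label{eqn:Wm}
 W_m(x)=\int\frac{d^3\p}{(2\pi)^3}\,\frac mE\,\e^{ip\cdot x}N(\p).
\end{equation}
Choose a smooth function $h$ of compact support on $\R$ with $h(0)=1$. Multiplication of the measure by $h((p\cdot p+m^2)/\epsilon)$ commutes with the action of $G$, so it preserves eq.~(\ref{eqn:finite}). As $\epsilon\to0$ the resulting distributions tend to $W_m$, by dominated convergence. Hence $Q(K_j)W_m=0$. The measure $d^3\p/E$ is invariant, so the action of $G$ on $W_m$ corresponds to
\begin{equation}
 (g\cdot N)(p)=\Dch(g)\,N(g^{-1}p)\,\Dch(g)^{-1},
\end{equation}
and we have $Q(K_j)N=0$ in the sense of distributions on $\R^3$.

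Next we show that $N$ is real-analytic. Each entry of $W$ is itself causal, so we may repeat the argument for a single entry, taking $D$ to be trivial. The generators then act as $-E\,\partial/\partial p_j$. So there is a non-constant monic polynomial $Q_0$ such that each entry of $N$ is annihilated by
\begin{equation}
 \sum_{j=1}^3Q_0\!\left(-E\frac{\partial}{\partial p_j}\right)^2.
\end{equation}
This operator has real-analytic coefficients. Its principal symbol is, up to sign, $E^{2l}\sum_jk_j^{2l}$, where $l=\deg Q_0$, so it is elliptic. Every distribution annihilated by such an operator is real-analytic \cite[Thm.~8.6.1]{Hor}. Thus, after a change on a null set, $N$ and $M$ are real-analytic on all of $\R^3$.

We can now settle a special case. Suppose the $\xi_\alpha(\p)$ lie in the subspace $S_0(\p)$ of eq.~(\ref{eqn:als}) for almost all $\p$. Then so do the columns of $M(\p)$. Let $M_1$ consist of the upper two rows of $M$, and $M_2$ of the lower two. By continuity,
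\begin{equation}
\label{eqn:rows}
 M_1(\p)=(\bs\cdot\mathbf{t}(\p))\,M_2(\p)
\end{equation}
for every $\p$ off the third axis. Fix such a $\p$. The function $M_1(s\p)-(\bs\cdot\mathbf{t}(\p))M_2(s\p)$ is real-analytic in $s$ and vanishes for $s>0$, so it vanishes at $s=-1$. But $\mathbf{t}(-\p)=-\mathbf{t}(\p)$, and comparison with eq.~(\ref{eqn:rows}) at $-\p$ gives $M_1(-\p)=M_2(-\p)=0$. Hence $M=0$. If the $\xi_\alpha$ are linearly independent then all the $\widetilde\xi_\alpha$ must vanish. We have proved the following.

\begin{result}
\label{res:als}
Let $\Psi$ be a free or interacting field whose rest spinors $\xi_\alpha(\p)$ are those of {\rm\cite{ALS}}, or any other basis of $S_0(\p)$. Then every field $\widetilde\Psi$ that is local relative to $\Psi$ satisfies $\langle p,\alpha|\widetilde\Psi(x)|\Omega\rangle=0$.
\end{result}

In particular, no change of phases, normalisation, statistics or dual can turn this field into a local one that propagates its particles.

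Now we return to arbitrary rest spinors, and impose the growth condition
\begin{equation}
\label{eqn:growth}
 \|M(\p)\|/E\to0\qquad\mbox{as }|\p|\to\infty.
\end{equation}
For the fields and duals of \cite{AG,ALS,AHL}, the matrix $M$ is in fact bounded. Fix $p$, and let $q=\beta_j(t)^{-1}p$. By eq.~(\ref{eqn:wigner}),
\begin{equation}
\label{eqn:orbit}
 (\beta_j(t)\cdot N)(p)=\kappa(\p)\,\Dch(R)\,M(\mathbf{q})\,\Dch(R)^{-1}\kappa(\p)^{-1},
\end{equation}
where $\Dch(R)$ is unitary. We have $(E-|p_j|)\cosh t\leq q^0\leq E\e^{|t|}$, so by eq.~(\ref{eqn:growth}) the right-hand side is $o(\e^{|t|})$ as $t\to\pm\infty$. The left-hand side is annihilated by $Q(d/dt)$, so it is a linear combination of the functions $\e^{kt}$ with $k$ an integer. Only $k=0$ can occur.

Thus $N$ is invariant under each $\beta_j(t)$, and hence under $G$. Invariance under $L(p)$ gives $M(\p)=M(\mathbf{0})$. Invariance under rotations gives $M(\mathbf{0})=\mu\otimes\I$ for some $\mu$. If $\mu\neq0$ then the range of $M$ contains $w\otimes\C^2$ for some $w\neq0$. This range lies in the span of the $\xi_\alpha(\p)$, so for an Elko field we may apply eq.~(\ref{eqn:span}). This establishes our main result.

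\begin{result}
\label{res:main}
Let $\Psi$ and $\widetilde\Psi$ be relatively local fields, free or interacting, with one-particle matrix elements {\rm(\ref{eqn:onep})} and {\rm(\ref{eqn:onepdual})}. Suppose that eq.~{\rm(\ref{eqn:growth})} holds. Then $M$ is a constant matrix $\mu\otimes\I$, so the spin sum $N$ is Lorentz covariant. If $\Psi$ is an Elko field and $M\neq0$, then the $\xi_\alpha(\p)$ span $\C^4$ for almost all $\p$, and so $r\geq4$.
\end{result}

The conclusion of \cite{GM} for the chiral representation is contained in the last step. Indeed, if $\Psi$ is covariant under $G$, then the spin sum formed with $\overline\Psi$ is invariant from the outset, so eq.~(\ref{eqn:span}) rules out $r=2$.

\section{Wigner degeneracy and mass dimension}
\label{sec:wigner}

Result~\ref{res:main} leaves room for Elko fields with four or more states. We now find all the free ones that are local in Weinberg's sense. Let $\Psi$ be a non-zero Elko field of the form (\ref{eqn:free}), with $\sum_\alpha|\xi_\alpha(\p)|^2=o(E)$. Suppose that
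\begin{equation}
\label{eqn:weilocal}
 \Psi_i(x)\Psi_j^\dagger(y)\pm\Psi_j^\dagger(y)\Psi_i(x)=0
\end{equation}
at spacelike separation, with the upper sign for fermions and the lower sign for bosons. Put
\begin{equation}
 A(\p)=\sum_\alpha\xi_\alpha\xi_\alpha^\dagger,\qquad B(\p)=\sum_\alpha\zeta_\alpha\zeta_\alpha^\dagger.
\end{equation}

We apply Result~\ref{res:main} with $\widetilde\Psi=\overline\Psi$, for which $M=A\gamma^0$. It shows that $A$ is constant, and that each of its four $2\times2$ blocks is a multiple of $\I$. The halves of an Elko spinor are orthogonal, so the off-diagonal blocks have trace zero. The halves have equal length, so the diagonal blocks have equal traces. Hence $A=c^2\I_4$ for some $c\geq0$, and $N(\p)=c^2\Gamma(p)$.

To find $B$, recall that $\int d^3\p\,E^{-1}\e^{ip\cdot x}$ is even in $x$ for spacelike $x$ \cite[Sec.~5.2]{Wei}. Since $\Gamma(p)$ is linear in $p$, the integral (\ref{eqn:Wm}) is odd for spacelike $x$. The vacuum expectation value of eq.~(\ref{eqn:weilocal}) therefore gives
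\begin{equation}
 \int\frac{d^3\p}{E}\,\e^{-ip\cdot x}\,\kappa(\p)\left[-c^2\I_4\pm B(\p)\right]\gamma^0\kappa(\p)^{-1}=0
\end{equation}
for spacelike $x$. By fact (iii) this holds for all $x$, so $B=\pm c^2\I_4$ almost everywhere. As $\Psi\neq0$, we have $c>0$. As $B$ is positive semi-definite, the upper sign holds and the particles are fermions.

Let $X(\p)$ and $Y(\p)$ be the $4\times r$ matrices with columns $\xi_\alpha/c$ and $\zeta_\alpha/c$. We have shown that $XX^\dagger=YY^\dagger=\I_4$. Let $X_0$ have columns $u_1,u_2,\gamma_5u_1,\gamma_5u_2$, and let $Y_0$ have columns $v_1,v_2,\gamma_5v_1,\gamma_5v_2$. Both are unitary, by eq.~(\ref{eqn:dirac}). For $1\leq k\leq4$ define
\begin{equation}
 a'(\p,k)=\sum_\alpha(X_0^\dagger X)_{k\alpha}\,a(\p,\alpha),\qquad
 b'^\dagger(\p,k)=\sum_\alpha(Y_0^\dagger Y)_{k\alpha}\,b^\dagger(\p,\alpha).
\end{equation}
The matrices $X_0^\dagger X$ and $Y_0^\dagger Y$ have orthonormal rows, so these operators obey the canonical anticommutation relations. Let $\psi_1$ be the Dirac field built from those with $k=1,2$, and $\psi_2$ the Dirac field built from those with $k=3,4$. Substituting $Xa=X_0a'$ and $Yb^\dagger=Y_0b'^\dagger$ in eq.~(\ref{eqn:free}), we reach the following conclusion.

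\begin{result}
\label{res:class}
Let $\Psi$ be a non-zero Elko field of the form {\rm(\ref{eqn:free})} that satisfies eq.~{\rm(\ref{eqn:weilocal})} and has $\sum_\alpha|\xi_\alpha|^2=o(E)$. Then $\Psi$ is fermionic, and
\begin{equation}
\label{eqn:twodirac}
 \Psi=c\,(\psi_1+\gamma_5\psi_2)
\end{equation}
for a constant $c>0$ and independent Dirac fields $\psi_1$ and $\psi_2$ of mass $m$. In particular, $\Psi$ involves exactly four particle states for each momentum, and it is a Weinberg quantum field on the space that it and its adjoint generate from $\Omega$.
\end{result}

The field of \cite{AHL} has $A=B=c^2\I_4$, so this case does occur. The Dirac equation gives
\begin{equation}
 2c\,\psi_1=(1+\Gamma(-i\partial))\Psi,\qquad 2c\,\psi_2=\gamma_5(1-\Gamma(-i\partial))\Psi,
\end{equation}
so $\Psi$ and the pair $\psi_1,\psi_2$ generate the same algebra in every open region. The dual used in \cite{AHL,LLZ} is the Dirac adjoint of $\Gamma(-i\partial)\Psi$, namely $\widetilde\Psi=c(\overline\psi_1+\overline\psi_2\gamma_5)$. For this dual,
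\begin{equation}
 N=\tfrac12c^2(\I_4+\Gamma(p))+\tfrac12c^2(\I_4-\Gamma(p))=c^2\I_4.
\end{equation}
The Klein--Gordon propagator, on which the assignment of mass dimension one is based, thus comes from a cancellation between two Dirac propagators.

One may ask whether some other Fermi field, perhaps interacting or without Lorentz symmetry, is itself as mild at short distances as a scalar field. Let $\Phi$ be any field component that anticommutes with its adjoint at spacelike separation. For test functions $f$ and $h$ put
\begin{equation}
 (f,h)=\langle\Omega|\,\Phi(f)^\dagger\Phi(h)+\Phi(h)\Phi(f)^\dagger\,|\Omega\rangle,\qquad \|f\|_\Phi=(f,f)^{1/2}.
\end{equation}
This form is positive semi-definite, continuous and translation invariant. It vanishes if the supports of $f$ and $h$ are spacelike separated. Fix a smooth $f$ of compact support with $\int f=1$, and let $f_\epsilon(x)=\epsilon^{-4}f(x/\epsilon)$. The {\em short-distance dimension} of $\Phi$ is the infimum of the numbers $s$ such that $\|f_\epsilon\|_\Phi=O(\epsilon^{-s})$ as $\epsilon\to0$, for every such $f$. The same expression gives $1$ for the free scalar field and $\frac32$ for the Dirac field.

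Suppose that $\Phi$ and $\Phi^\dagger$ do not both annihilate $\Omega$. Then $\|h\|_\Phi>0$ for some smooth $h$ of compact support. Choose $\ell$ so large that the translates of the support of $f$ by the spatial lattice $\ell\mathbb{Z}^3$ are mutually spacelike. The translates of $f_\epsilon$ by $\epsilon\ell\mathbb{Z}^3$ are then mutually orthogonal. Writing $\tau_a$ for translation by $a$, we can express the convolution of $h$ and $f_\epsilon$ as
\begin{equation}
 h*f_\epsilon=\int dt\int_{[0,\epsilon\ell]^3}d^3\mathbf{x}\sum_{\mathbf{j}\in\epsilon\ell\mathbb{Z}^3}
 h(t,\mathbf{x}+\mathbf{j})\,\tau_{(t,\mathbf{x}+\mathbf{j})}f_\epsilon.
\end{equation}
We apply the triangle inequality to the integrals and Pythagoras' theorem to the sum, and then the Cauchy--Schwarz inequality on the cube. This gives
\begin{align}
 \|h*f_\epsilon\|_\Phi
 &\leq\|f_\epsilon\|_\Phi\int dt\int_{[0,\epsilon\ell]^3}d^3\mathbf{x}\,
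 \Big(\sum_{\mathbf{j}}|h(t,\mathbf{x}+\mathbf{j})|^2\Big)^{1/2}\nonumber\\
 &\leq(\epsilon\ell)^{3/2}\,\|f_\epsilon\|_\Phi\int dt\,\Big(\int_{\R^3}d^3\mathbf{x}\,|h(t,\mathbf{x})|^2\Big)^{1/2}.
\end{align}
The last integral is finite and independent of $\epsilon$. As $\epsilon\to0$, the function $h*f_\epsilon$ tends to $h$ in Schwartz space, so the left-hand side tends to $\|h\|_\Phi>0$. The answer to our question is therefore no.

\begin{result}
\label{res:dim}
Let $\Phi$ anticommute with $\Phi^\dagger$ at spacelike separation, and suppose that they do not both annihilate $\Omega$. Then $\liminf_{\epsilon\to0}\epsilon^{3/2}\|f_\epsilon\|_\Phi>0$. In particular, the short-distance dimension of $\Phi$ is at least $\frac32$.
\end{result}

For covariant spinor fields this bound is a familiar consequence of the K\"all\'en--Lehmann representation. Fedida \cite{Fed} has shown that spacelike anticommutation rules out weakly continuous fields defined at points. Result~\ref{res:dim} gives the optimal rate of divergence, and uses no symmetry except translations. It does use positivity of the inner product, so it places no bound on a mixed propagator formed with a dual other than the adjoint.

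\section{Very Special Relativity}
\label{sec:vsr}

Gillard and Martin \cite[Sec.~7]{GM} proposed developing Weinberg's formalism for a smaller group such as SIM(2). We now ask whether this can produce new local fields. Let $\Psi$ be a local field with any finite number of components, and suppose that polynomials in $\Psi$ and $\Psi^\dagger$ applied to $\Omega$ span a dense subspace of $H$. Let $D$ be a representation of $G$, and suppose that $\Psi$ is covariant under a subgroup $G_0$ that is transitive on the mass shell. We assume no growth condition and nothing about the particle spectrum.

We include the adjoints among the components of $\Psi$, replacing $D$ by its direct sum with its complex conjugate. Consider the expectation values
\begin{equation}
 W_{i_0\cdots i_n}(y)=\langle\Omega|\Psi_{i_0}(x_0)\cdots\Psi_{i_n}(x_n)|\Omega\rangle,\qquad y_l=x_{l-1}-x_l.
\end{equation}
They form a positive frequency distribution $W$ with values in the $(n+1)$-st tensor power of $D$. Reversing the order of the factors gives a negative frequency distribution. When the $x_l$ are mutually spacelike, the reversal changes each component only by a fixed sign. So $W$ is causal. By eq.~(\ref{eqn:finite}), for each test function $f$ the quantity $(\beta_j(t)\cdot W)(f)$ is a finite linear combination of real exponentials $\e^{kt}$. (For $n=0$ this is immediate.)

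By eq.~(\ref{eqn:cov}), $W$ is invariant under $G_0$. Write $\beta_j(t)=R_tg_t$ with $R_t\in{\rm SU}(2)$ and $g_t\in G_0$. Then
\begin{equation}
 (\beta_j(t)\cdot W)(f)=(R_t\cdot W)(f),
\end{equation}
which is bounded in $t$ because ${\rm SU}(2)$ is compact. A bounded combination of real exponentials is constant. So every $W$ is invariant under the boosts, and hence under $G$.

For $g\in G$, we now use eq.~(\ref{eqn:cov}) and the rule $U(g)\Omega=\Omega$ to define $U(g)$ on polynomials in the smeared fields applied to $\Omega$. Invariance of the expectation values says that this prescription preserves inner products. It is therefore well defined. Together with the translations it extends to a continuous unitary representation of the double cover of the connected Poincar\'e group, as in the reconstruction theorem \cite[Sec.~3-4]{SW}. On $G_0$ it agrees with the given representation.

For connected subgroups there is a converse. By the classification of the subalgebras of the Lorentz algebra \cite{PWZ}, a connected Lie subgroup of $G$ is, up to conjugacy, of one of two kinds. Those of the first kind contain all the upper unitriangular matrices and a one-parameter group $\exp((1+i\lambda)t\sigma_3/2)$ with $\lambda$ real; these are transitive on the mass shell. Those of the second kind fix a non-zero 4-vector $v$, or consist of diagonal matrices.

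A group of the second kind preserves a real symmetric tensor $t^{\mu\nu}$ that is not a multiple of the metric: take $v^\mu v^\nu$, or the projection onto the $(x^1,x^2)$-plane. If $\phi$ is a free real scalar field of mass $m$, then $t^{\mu\nu}\partial_\mu\partial_\nu\phi$ is local, and is covariant under this group with $D$ trivial.\footnote{Free fields with polynomial weights are standard examples of locality without Lorentz covariance; see \cite{BY}.} Its two-point function has weight $(t^{\mu\nu}p_\mu p_\nu)^2$ on the mass shell. If this weight were constant, homogeneity would make $t^{\mu\nu}$ a multiple of the metric. So the field is not covariant under $G$. We have proved the following.

\begin{result}
\label{res:vsr}
Let $D$ be a finite-dimensional representation of $G$, and let $G_0$ be a subgroup transitive on the mass shell, such as {\rm HOM(2)} or {\rm SIM(2)}. A local field with cyclic vacuum that satisfies eq.~{\rm(\ref{eqn:cov})} for $G_0$ also satisfies it for $G$, with a suitable extension of $U$. For every connected Lie subgroup that is not transitive on the mass shell, the corresponding statement is false.
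\end{result}

In particular, a local Elko field transforming under SIM(2) by the chiral representation is subject to the obstruction of \cite{GM}.

We end with an example that marks the limits of our results. Let $n=(1,0,0,1)$ and $\omega=-n\cdot p/m=(E-p_3)/m$. The Hermitian matrix $\kappa^-\underline{n}\,\kappa^-$ has rank one and trace $2\omega$, so it equals $\omega(\I+\bs\cdot\mathbf{s})$ for a unit vector $\mathbf{s}=\mathbf{s}(\p)$. Define
\begin{equation}
 Z(p)=\omega\I\oplus\left(m^{-1}(E-\bs\cdot\p)\,\underline{n}-\omega\I\right).
\end{equation}
This is linear in the 4-vector $p$, and
\begin{equation}
\label{eqn:Zrest}
 \kappa^{-1}Z(p)\kappa=\omega\,(\I\oplus\bs\cdot\mathbf{s}).
\end{equation}
The field $\Psi=Z(-i\partial)\psi$ is a derivative of the Dirac field, so it is local. It has the form (\ref{eqn:free}) with $r=2$ and
\begin{equation}
 \xi_\alpha(\p)=\frac{\omega}{\sqrt2}\begin{pmatrix}\chi_\alpha\\ (\bs\cdot\mathbf{s})\chi_\alpha\end{pmatrix}.
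\end{equation}
By a unitary redefinition of the $a(\p,\alpha)$, we may take $\chi_1,\chi_2$ to be any orthonormal basis depending measurably on $\p$. Take the normalised sum and difference of two orthonormal eigenvectors of $\bs\cdot\mathbf{s}$. Then $\bs\cdot\mathbf{s}$ exchanges $\chi_1$ and $\chi_2$, so the halves of each $\xi_\alpha$ are orthogonal and of equal length. Thus $\Psi$ is a local Elko field with only two states.

This field is also local relative to $\overline\psi$. With that dual, $M=\frac12\omega(\I\oplus\bs\cdot\mathbf{s})(\I_4+\gamma^0)$, which has norm $\omega\leq2E/m$. So Result~\ref{res:main} becomes false if eq.~(\ref{eqn:growth}) is weakened to $\|M\|=O(E)$.

Moreover, $Z$ is built covariantly from $p$ and $n$ and is linear in $n$, while $gn=|g_{11}|^2n$ for $g\in{\rm SIM}(2)$. Hence $\Psi$ satisfies eq.~(\ref{eqn:cov}) for SIM(2), with $D(g)$ replaced by $|g_{11}|^{-2}\Dch(g)$. This representation does not have determinant one, so it does not extend to $G$, and Result~\ref{res:vsr} does not apply. A similar twist by a character underlies the non-unitary local models of \cite{Nak}.

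\section{Conclusion}
\label{sec:conclusion}

The obstruction found by Gillard and Martin does not depend on postulating Lorentz symmetry, or on the field being free. Under a sharp growth condition it follows from locality, whatever dual is used. Under that condition, the only free Elko field that is local in Weinberg's sense is a combination of two Dirac fields. Outside it there are local Elko fields with two states, but no local Fermi field has short-distance dimension below $\frac32$.

We have not classified the local theories whose fields carry representations of SIM(2) that do not extend to the Lorentz group. Our example of this kind is a derivative of a Poincar\'e covariant field. It would be interesting to know whether every such theory on a Hilbert space is contained in a Poincar\'e covariant one.

\end{document}
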